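% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\baselineskip=15pt
\overfullrule=0pt
\font\bbb=msbm10
\def\C{\hbox{\bbb C}}
\def\Z{\hbox{\bbb Z}}
\def\tH{{\tilde H}}

\centerline{\bf ON THE MONODROMY AT INFINITY:}
\centerline{\bf A SHORT PROOF OF A THEOREM OF DIMCA AND N\'EMETHI}

\vskip1.5truecm

{\bf 1. Introduction}

\bigskip

Let $f:\C^n\to\C$ be a nonconstant polynomial. Outside a finite set $B_f\subset\C$, its bifurcation set, $f$ is a locally trivial fibration [V]. Write $F=f^{-1}(c_0)$ for the fiber over a point $c_0\notin B_f$, and fix an integer $q\geq 0$ and a ring of coefficients $R$. Transport of $F$ along loops defines the monodromy representations $\rho(f)_q$ and $\rho(f)^q$ of $\pi_1(\C\setminus B_f,c_0)$ on the reduced groups $\tH_q(F,R)$ and $\tH^q(F,R)$. Their values on a circle enclosing $B_f$ are the monodromy operators at infinity, $M_\infty(f)_q$ and $M_\infty(f)^q$.

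We give a short proof of the following theorem.

\bigskip

\noindent{\bf Theorem A.}

{\it Consider the four conditions

\noindent (i) $M_\infty(f)_q=Id$;

\noindent (ii) $\rho(f)_q$ is trivial;

\noindent (iii) $M_\infty(f)^q=Id$;

\noindent (iv) $\rho(f)^q$ is trivial.

For every $R$, (i) is equivalent to (ii), and (iii) is equivalent to (iv). All four are equivalent when $R$ is a field, and also when $R=\Z$ and the integral (co)homology of $F$ has no torsion.}

\bigskip

This is the main result of Dimca and N\'emethi [DN], except that they state the equivalence of (iii) and (iv) only under the hypotheses of the last sentence. The case $n=2$ had been treated by Dimca [D] and by Artal Bartolo and Cassou-Nogu\`es [AC].

The proof in [DN] splits $\tH_q(F)$ into groups of vanishing cycles, one for each point of $B_f$. It writes the local monodromies as block matrices, recovers them from their product by induction, and reaches cohomology by duality. Dimca and Saito later gave another proof of the homological part for rational coefficients. It applies duality to the direct images of the constant sheaf, viewed as mixed Hodge modules, see [DS], Remark (iii) after (2.3).

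The proof below cuts the plane along one straight line and uses one Mayer-Vietoris sequence. Consider a loop around the points of $B_f$ on one side of the line. Over that side its monodromy is homotopic to the identity, and over the other side it is homotopic to the monodromy at infinity. These two facts determine its action on homology and on cohomology alike. We need no vanishing cycles, no decomposition indexed by $B_f$, no retraction of $\C^n$ onto tubes around the special fibers, no block matrices and no recursion. The whole argument is in (2.1)--(2.4).

Both ingredients have close predecessors. The homotopy in (2.3) is the one behind the Picard formula of [DN], Lemma (2.4); see also [NN1] and [ST]. The isomorphism in (2.2) is a two-piece analogue of the decomposition of Broughton [B] and of Neumann and Norbury [NN1]. Our contribution is the observation that two pieces are enough.

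The finer Theorem (3.1) of [DN] says that $M_\infty(f)_q$, together with the vanishing cycle decomposition, determines $\rho(f)_q$. In section 3 the same cut gives this as a closed formula. It also gives the following statement. The first equality is from [DN], and the second is its counterpart in cohomology.

\bigskip

\noindent{\bf Proposition B.}

{\it For every $R$, with $\gamma$ running through $\pi_1(\C\setminus B_f,c_0)$, one has}
$$Ker(M_\infty(f)_q-1)=\bigcap_\gamma Ker(\rho(f)_q(\gamma)-1),$$
$$Im(M_\infty(f)^q-1)=\sum_\gamma Im(\rho(f)^q(\gamma)-1).$$

\bigskip

From now on, coefficients are in $R$ unless others are shown.

\vskip1truecm

{\bf 2. A Mayer-Vietoris argument for two half-planes}

\bigskip

\noindent (2.1) For a loop $\gamma$ in $\C\setminus B_f$ based at $c_0$, let $T_\gamma:F\to F$ be the transport along $\gamma$. It is well defined up to homotopy, and $\rho(f)_q(\gamma)=T_{\gamma *}$, $\rho(f)^q(\gamma)=(T_\gamma^*)^{-1}$. In a product $\beta\cdot\alpha$ the loop $\alpha$ comes first, so that $T_{\beta\cdot\alpha}\simeq T_\beta T_\alpha$.

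Let $D$ be a closed disc whose interior contains $B_f$. A change of base point conjugates all our operators simultaneously. So we may take $c_0$ on $\partial D$, and on no line through two points of $B_f$. Put $T_\infty=T_{\partial D}$.

Call a chord of $D$ a {\it cut} if it starts at $c_0$ and misses $B_f$. A cut divides $D$ into two pieces. Their counterclockwise boundaries are loops $\alpha$ and $\beta$ based at $c_0$, which we name so that $\partial D\simeq\beta\cdot\alpha$.

{\it The loops $\alpha$ of the various cuts generate $\pi_1(\C\setminus B_f,c_0)$.} Indeed, a chord turning counterclockwise about $c_0$ meets the points of $B_f$ one at a time, say in the order $b_1,\ldots,b_t$. Let $\gamma_k$ be the usual generator which follows the segment $[c_0,b_k]$, turns once counterclockwise around $b_k$ and comes back. When the chord has just passed $b_k$, we have $\alpha\simeq\gamma_k\cdots\gamma_1$.

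\bigskip

\noindent (2.2) Fix a cut. Its line bounds two closed half-planes, one containing $\alpha$ and the other $\beta$. Enlarge them slightly to open half-planes $U_\alpha$ and $U_\beta$ which overlap in a strip $S$ disjoint from $B_f$. Set
$$X=f^{-1}(U_\alpha),\qquad Y=f^{-1}(U_\beta),$$
and let $i:F\to X$ and $j:F\to Y$ be the inclusions.

The fibration is trivial over the contractible set $S$, so the inclusion of $F$ in $X\cap Y=f^{-1}(S)$ is a homotopy equivalence. Since $X\cup Y=\C^n$ is contractible, the reduced Mayer-Vietoris sequences of this open cover ([H], sections 2.2 and 3.1) give isomorphisms
$$(i_*,j_*):\tH_q(F)\to\tH_q(X)\oplus\tH_q(Y),\leqno(*_q)$$
$$i^*+j^*:\tH^q(X)\oplus\tH^q(Y)\to\tH^q(F).\leqno(*^q)$$

\bigskip

\noindent (2.3) {\bf Lemma.} \ {\it There are homotopies $\ iT_\alpha\simeq i\ $ and $\ jT_\alpha\simeq jT_\infty$.}

\bigskip

\noindent{\it Proof.} The transport along $\alpha$ moves $F$ inside $X$, so it is itself a homotopy from $i$ to $iT_\alpha$. In the same way $j\simeq jT_\beta$. Hence $jT_\alpha\simeq jT_\beta T_\alpha\simeq jT_\infty$.

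\bigskip

\noindent{\it (2.4) Proof of Theorem A.}

\bigskip

Clearly (ii) implies (i), and (iv) implies (iii). For the converses it suffices, by (2.1), to show that $T_\alpha$ acts trivially for every cut.

For $v\in\tH_q(F)$, the Lemma gives
$$i_*(T_{\alpha *}v-v)=0,\qquad j_*(T_{\alpha *}v-v)=j_*(T_{\infty *}v-v).\leqno(1)$$
As $(*_q)$ is injective, $T_{\infty *}v=v$ forces $T_{\alpha *}v=v$. So (i) implies (ii).

As $(*^q)$ is surjective, any $u\in\tH^q(F)$ can be written as $i^*x+j^*y$. The Lemma gives
$$T_\alpha^*u-u=(T_\infty^*-1)j^*y.\leqno(2)$$
So (iii) implies (iv).

Finally, the homology of the affine variety $F$ is finitely generated. Under either hypothesis of the last assertion, the universal coefficient theorem therefore shows that $\tH_q(F)$ is free and that $\tH^q(F)$ is naturally its dual. Then $T_\infty^*$ is the transpose of $T_{\infty *}$, and (i) is equivalent to (iii). This proves Theorem A.

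\bigskip

\noindent{\it (2.5) Proof of Proposition B.}

\bigskip

By (1), a class fixed by $T_{\infty *}$ is fixed by all the generators $T_{\alpha *}$. This gives the first equality.

For the second, put $N=Im(T_\infty^*-1)=Im(M_\infty(f)^q-1)$. The automorphisms $g$ of $\tH^q(F)$ with $Im(g-1)\subset N$ form a group, because $gh-1=(g-1)h+(h-1)$ and $g^{-1}-1=-(g-1)g^{-1}$. By (2) this group contains every $T_\alpha^*$, hence every $\rho(f)^q(\gamma)$. So the sum is contained in $N$, which is one of its terms.

\bigskip

\noindent (2.6) {\bf Remark.} The argument is purely topological. Let $f:Z\to\C$ be any continuous map which is a locally trivial fibration, with nonempty fiber, outside a finite set. If $H_{q+1}(Z)=0$, then the map $(*_q)$ is still injective, so (i) is equivalent to (ii). If $H^{q+1}(Z)=0$, then the map $(*^q)$ is still surjective, so (iii) is equivalent to (iv). The further condition $\tH_q(Z)=0$ of [DN], Remark (2.6)(ii), is not needed for these equivalences.

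\vskip1truecm

{\bf 3. One formula gives all the monodromy operators}

\bigskip

We now prove the refinement of Theorem A found in [DN]. Vanishing cycles enter here because they occur in its statement.

\bigskip

\noindent (3.1) A {\it star} is a system of simple arcs $p_1,\ldots,p_t$ joining $c_0$ to the points $b_1,\ldots,b_t$ of $B_f$, which meet only at $c_0$ and leave it in counterclockwise order. Let $D_k$ be a small closed disc about $b_k$ which meets $p_k$ in a topological radius, and put $P_k=p_k\cup D_k$. Let $\gamma_k$ be the loop which follows $p_k$ up to $\partial D_k$, runs counterclockwise along $\partial D_k$ and returns. Set $m_k=\rho(f)_q(\gamma_k)$, so that $M:=m_t\cdots m_1$ is the operator $M_\infty(f)_q$.

The group of vanishing cycles along $p_k$ is
$$V_k=Ker\bigl(\tH_q(F)\to\tH_q(f^{-1}(P_k))\bigr).$$
One has $\tH_q(F)=V_1\oplus\cdots\oplus V_t$, see [B], [NN1], and [NN2], Theorem 2.2. We recall the standard reason. A deformation retraction of $\C$ onto $P=\bigcup P_k$ lifts through the fibration, so $f^{-1}(P)$ is contractible. Excision and the boundary map then give
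$$\bigoplus_k H_{q+1}(f^{-1}(P_k),F)\cong H_{q+1}(f^{-1}(P),F)\cong\tH_q(F).$$
By exactness, the $k$-th summand is carried onto $V_k$.

This works for every coefficient ring and is natural in the ring. In particular, whenever $\tH_q(F,K)=\tH_q(F,\Z)\otimes K$, the decomposition over $K$ is the one obtained in [DN] by extension of scalars.

Let $\Pi_k$ be the projection of $\tH_q(F)$ onto $V_1\oplus\cdots\oplus V_k$ along the remaining summands.

\bigskip

\noindent{\bf Theorem (3.2)}

{\it For every ring $R$, every star and every $k=1,\ldots,t$, one has
$$m_k\cdots m_1=1+\Pi_k(M-1).\leqno(**)$$
Consequently:

\noindent (i) $M$ and the decomposition $\oplus V_k$ determine $\rho(f)_q$.

\noindent (ii) Let $a\in R$ and $v=(v_1,\ldots,v_t)\in\oplus V_k$. Then $Mv=av$ if and only if
$$m_k\cdots m_1v=(av_1,\ldots,av_k,v_{k+1},\ldots,v_t)\quad\hbox{for all }k.$$}

\bigskip

Assertions (i) and (ii), with the first equality of Proposition B, make up Theorem (3.1) of [DN]. Formula $(**)$ is a closed form of the recursion used there. As a piece of linear algebra it is akin to Coxeter's computation of a product of reflections [C].

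\bigskip

\noindent{\it (3.3) Proof of Theorem (3.2).}

\bigskip

An orientation preserving homeomorphism $h$ of the plane carries the star, with its numbering, to a star of segments placed as in (2.1). Since (2.2) and (2.3) apply equally to $h\circ f$, we may assume that the star has this form. Take a cut with $\alpha\simeq\gamma_k\cdots\gamma_1$. After shrinking the discs, which does not change the groups $V_l$, we have $P_l\subset U_\alpha$ for $l\leq k$ and $P_l\subset U_\beta$ for $l>k$.

Thus $i_*$ kills $V_1,\ldots,V_k$ and $j_*$ kills $V_{k+1},\ldots,V_t$. In other words, $i_*\Pi_k=0$ and $j_*\Pi_k=j_*$. The operator $A=1+\Pi_k(M-1)$ therefore satisfies
$$i_*A=i_*,\qquad j_*A=j_*M.$$
By Lemma (2.3), the operator $T_{\alpha *}=m_k\cdots m_1$ satisfies the same two equations. As $(*_q)$ is injective, the two operators are equal. This is $(**)$.

Assertion (i) follows because the loops $\gamma_k\cdots\gamma_1$ generate the fundamental group. If $Mv=av$, then $(**)$ reads $m_k\cdots m_1v=v+(a-1)\Pi_kv$, which is the formula in (ii). The converse in (ii) is the case $k=t$.

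\vskip1truecm

{\bf 4. Two examples}

\bigskip

In both examples $q=0$ and $R=\Z$.

\bigskip

\noindent{\bf (4.1) Example} (a local monodromy read off at infinity)

Let $f(z)=z^3-3z$, so that $B_f=\{2,-2\}$. Number the points $x_1,x_2,x_3$ of $F$ so that $V_1$ is spanned by $e_1=[x_1]-[x_2]$ and $V_2$ by $e_2=[x_2]-[x_3]$. The monodromy at infinity is the cycle $x_1\mapsto x_3\mapsto x_2\mapsto x_1$, hence $Me_1=-e_1-e_2$ and $Me_2=e_1$. Formula $(**)$ gives
$$m_1e_1=e_1+\Pi_1(-2e_1-e_2)=-e_1,\qquad m_1e_2=e_2+\Pi_1(e_1-e_2)=e_1+e_2.$$
This is the action of the transposition of $x_1$ and $x_2$, as it should be.

\bigskip

\noindent{\bf (4.2) Example} (the hypothesis on the total space cannot be dropped)

Let $Z=\C\setminus\{0\}$ and $f(z)=z+1/z$. This is a double covering of $\C$ branched over $2$ and $-2$. Both local monodromies act by $-1$ on $\tH_0(F)=\Z$. So the monodromy at infinity is trivial, while the representation is not. For a cut between the two branch points, $X$ and $Y$ are connected and the map $(*_0)$ is zero. Its kernel is the image of $H_1(Z)=\Z$, which is exactly the group required to vanish in (2.6).

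\vskip1truecm

\noindent{\bf REFERENCES}

\bigskip

\item{[AC]} E. Artal Bartolo and P. Cassou-Nogu\`es: Polyn\^ome d'Alexander \`a l'infini d'un polyn\^ome \`a deux variables, Rev. Mat. Complut. 13 (2000).

\item{[B]} S. A. Broughton: Milnor numbers and the topology of polynomial hypersurfaces, Invent. Math. 92 (1988), 217-241.

\item{[C]} H. S. M. Coxeter: The product of the generators of a finite group generated by reflections, Duke Math. J. 18 (1951), 765-782.

\item{[D]} A. Dimca: Monodromy at infinity for polynomials in two variables, J. Algebraic Geom. 7 (1998), 771-779.

\item{[DN]} A. Dimca and A. N\'emethi: On the monodromy of complex polynomials, Duke Math. J. 108 (2001), 199-209. Statements and numbering are quoted from the preprint, arXiv:math/9912072.

\item{[DS]} A. Dimca and M. Saito: Monodromy at infinity and the weights of cohomology, Compositio Math. 138 (2003), 55-71; arXiv:math/0002214.

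\item{[H]} A. Hatcher: Algebraic Topology, Cambridge University Press, 2002.

\item{[NN1]} W. Neumann and P. Norbury: Vanishing cycles and monodromy of complex polynomials, Duke Math. J. 101 (2000), 487-497.

\item{[NN2]} W. Neumann and P. Norbury: Unfolding polynomial maps at infinity, Math. Ann. 318 (2000), 149-180; arXiv:math/9910054.

\item{[ST]} D. Siersma and M. Tib\u ar: Vanishing cycles and singularities of meromorphic functions, preprint no. 1105, Utrecht University, 1999; revised under another title as arXiv:math/9905108.

\item{[V]} J.-L. Verdier: Stratifications de Whitney et th\'eor\`eme de Bertini-Sard, Invent. Math. 36 (1976), 295-312.

\bye
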